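\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sblk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Differential cocycles on $GL_n$]{Differential cocycles on $GL_n$:\\ an elementary proof of a theorem of Buium and Dupuy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Dupuy showed that Kolchin's logarithmic derivative on $GL_n$, $n\geq 2$, has no counterpart when Fermat quotients take the place of derivations: every arithmetic differential cocycle from $GL_n$ to its Lie algebra is a coboundary plus a scalar character of the determinant. We give a short proof by calculating with $2\times 2$ block matrices. It needs no jet spaces, no classification of differential characters and no Lie algebra cohomology, and it applies to all cocycles, differential or not. We also give a short proof of their characterization of the logarithmic derivative.
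\end{abstract}
\maketitle

\section{Introduction and main results}

Buium's theory of arithmetic differential equations \cite{char,book} is modeled on the differential algebra of Ritt and Kolchin \cite{kolchin}, with a Fermat quotient in the role of the derivation. In Kolchin's theory linear equations are encoded by the logarithmic derivative $g\mapsto \delta g\cdot g^{-1}$, a cocycle of $GL_n$ for the adjoint action. Buium and Dupuy \cite{BD} determined all the arithmetic cocycles of this kind, and found nothing resembling the logarithmic derivative for $n\geq 2$. The purpose of this note is to give an elementary proof of their theorem.

We keep the two settings of \cite{BD}. In the {\it $\delta$-arithmetic} setting $p$ is an odd prime, $R$ is the complete discrete valuation ring with maximal ideal $pR$ and residue field $\overline{\mathbb F}_p$, and $\delta a=(\phi(a)-a^p)/p$, where $\phi$ is the Frobenius automorphism of $R$. In the {\it $\delta$-algebraic} setting $(R,\delta)$ is a differentially closed field of characteristic zero.

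A {\it $\delta$-map} between affine spaces is a map $a\mapsto F(a,\delta a,\dots,\delta^r a)$, where $F$ is a tuple of restricted power series over $R$ in the first setting and of polynomials in the second. One defines $\delta$-maps between smooth affine schemes by embedding these in affine spaces. Regular maps are $\delta$-maps, and so are composites of $\delta$-maps. A {\it $\delta$-homomorphism} is a group homomorphism that is a $\delta$-map. We write $g\star Y=gYg^{-1}$ for the adjoint action.

\begin{definition}
A {\it cocycle} is any map of sets $f:GL_n(R)\to\gl_n(R)$ with
\begin{equation}\label{cocycle}
f(gh)=f(g)+g\star f(h),\qquad g,h\in GL_n(R).
\end{equation}
It is a {\it classical $\delta$-cocycle} if it is also a $\delta$-map. The {\it coboundary} of $v\in\gl_n(R)$ is the cocycle $\partial v(g)=g\star v-v$.
\end{definition}

\begin{theorem}\label{main}
In the $\delta$-arithmetic setting, every cocycle has the form
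$$f(g)=\omega(\det g)\,1_n+gvg^{-1}-v$$
with $v\in\gl_n(R)$ and $\omega:R^\times\to R$ a group homomorphism. If $f$ is a classical $\delta$-cocycle, then $\omega:\mathbb G_m\to\mathbb G_a$ is a $\delta$-homomorphism.
\end{theorem}

For classical $\delta$-cocycles this is the main result of \cite{BD}, Theorem 1.3 there. The original proof solves the functional equations for the four blocks of $f$ on the matrices $\sblk{a}{b}{0}{1}$, using the classification of $\delta$-endomorphisms of $\mathbb G_a$ and a $p$-adic estimate for the iterated Fermat quotients of $x^{p^\nu}$. A rational factorization of the generic matrix then shows that $f$ is regular once the scalar term is removed. The regular case is settled by Whitehead's lemma over an algebraically closed field, followed by a descent to $R$.

Our proof uses none of these tools. It rests on two observations. First, $\sblk{1}{b}{0}{1}$ is conjugate to its square, and this forces a suitably normalized cocycle to have only one nonzero block there. Second, that block is an additive function of $b$ commuting with multiplication by roots of unity, and so it is $R$-linear. The operator $\delta$ plays no part until the last sentence of the proof.

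\begin{remark}
The block decomposition and the idea of testing against roots of unity are taken from \cite{BD}. The principle that arbitrary adjoint cocycles are governed by the derivations of the coefficient ring is much older. For fields it is due to Taussky and Zassenhaus \cite{TZ} and V\"olklein \cite{V}; see also \cite{CGP}, and see \cite{Rap} for finitely generated rings. Since the arithmetic ring $R$ has no nonzero derivation into itself, Theorem \ref{main} is what this principle predicts. Normalizing a cocycle on diagonal elements and then sorting its values by weight is a standard method; cf.\ \cite{CPS}. The closest work over local rings concerns deformations of the standard representation of $SL_n$, with finite residue field \cite{Dor,EM}. In particular Dorobisz \cite{Dor} also conjugates a deformation into a standard form on elementary matrices, and passes from $SL_n$ to $GL_n$ as we do. What we contribute is the short argument below, which works for all $n$ and all odd $p$ at once and does not depend on the results of these papers.
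\end{remark}

The second result of \cite{BD}, Theorem 1.4 there, also has a short proof. In the $\delta$-algebraic setting, call $f$ {\it $\delta$-coherent} if it maps each algebraic subgroup of $GL_n$ defined over the constants of $\delta$ into the Lie algebra of that subgroup.

\begin{theorem}\label{secondary}
In the $\delta$-algebraic setting, with $n\geq 2$, every $\delta$-coherent classical $\delta$-cocycle is of the form $g\mapsto\nu\,\delta g\cdot g^{-1}$ with $\nu\in R$.
\end{theorem}

Section 2 fixes notation and recalls a few matrix identities. Section 3 contains the two proofs, which are independent of each other.

\section{Review of cocycles and block matrices}

By \eqref{cocycle}, the zeros of a cocycle $f$ form a subgroup, and if $f(g)=0$ then for all $h$
\begin{equation}\label{zero}
f(gh)=g\star f(h),\qquad f(hg)=f(h),\qquad f(ghg^{-1})=g\star f(h).
\end{equation}

Let $n\geq 2$, and cut $n\times n$ matrices into blocks according to $n=1+(n-1)$. Then $\gl_n(R)=\g_-\oplus\g_0\oplus\g_+$, where
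$$\g_-=\blk{0}{0}{*}{0},\qquad \g_0=\blk{*}{0}{0}{*},\qquad \g_+=\blk{0}{*}{0}{0}.$$
Let $L=GL_n(R)\cap\g_0$ and $U_\pm=1_n+\g_\pm$. For $a\in R^\times$ and a row $b\in R^{n-1}$ put
$$t_a=\blk{a}{0}{0}{1_{n-1}}\in L,\qquad u(b)=\blk{1}{b}{0}{1_{n-1}}\in U_+.$$
Conjugation by $t_a$ multiplies $\g_-,\g_0,\g_+$ by $a^{-1},1,a$ respectively, and
\begin{equation}\label{conj}
u(b)\star\blk{\alpha}{\beta}{z}{M}=\blk{\alpha+bz}{\ \beta+bM-\alpha b-bzb}{z}{M-zb}.
\end{equation}
Transposing gives the corresponding formula for $U_-$.

We recall two facts from Gaussian elimination. An invertible matrix whose upper left entry $a$ is a unit lies in $U_-LU_+$:
\begin{equation}\label{cell}
\blk{a}{b}{c}{d}=\blk{1}{0}{a^{-1}c}{1_{n-1}}\blk{a}{0}{0}{d-a^{-1}cb}\,u(a^{-1}b).
\end{equation}
Also, as $R$ is a local ring, $SL_n(R)$ is generated by the elementary matrices $1_n+ae_{ij}$, $i\neq j$. It is therefore generated by $U_+$ and $U_-$, because for $i,j>1$ the matrix $1_n+ae_{ij}$ is the commutator of $1_n+ae_{i1}$ and $1_n+e_{1j}$.

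\section{Proofs of Theorems \ref{main} and \ref{secondary}}

Until the end of the proof of Theorem \ref{main} we work in the $\delta$-arithmetic setting. Thus $R$ is a domain of characteristic zero in which $2$ is a unit. In the three lemmas $n\geq 2$ and $f$ is a cocycle with $f(t_{-1})=0$; we call such a cocycle {\it normalized}.

\begin{lemma}\label{levi}
We have $f(L)\subset\g_0$. The map $a\mapsto f(t_a)$ is a homomorphism $R^\times\to\g_0$, and it vanishes on roots of unity.
\end{lemma}

\begin{proof}
Each $l\in L$ commutes with $t_{-1}$, so $f(l)=t_{-1}\star f(l)$ by \eqref{zero}, that is, $f(l)\in\g_0$. The $t_a$ act trivially on $\g_0$, so \eqref{cocycle} makes $a\mapsto f(t_a)$ a homomorphism. It kills roots of unity because $\g_0$ is torsion free.
\end{proof}

\begin{lemma}\label{square}
We have $f(U_+)\subset\g_+$ and $f(U_-)\subset\g_-$.
\end{lemma}

\begin{proof}
Let $u\in U_+$ and $t=t_2$, so that $tu=u^2t$. Applying $f$ gives
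$$f(t)+t\star f(u)=f(u)+u\star f(u)+u^2\star f(t).$$
Write $f(u)=Y_-+Y_0+Y_+$, and recall that $f(t)\in\g_0$. By \eqref{conj}, the $\g_-$-components of this equation give $\frac12Y_-=2Y_-$, so $Y_-=0$. The $\g_0$-components then give $f(t)+Y_0=2Y_0+f(t)$, so $Y_0=0$. For $u\in U_-$ take $t=t_{1/2}$ and exchange $+$ and $-$.
\end{proof}

\begin{lemma}\label{linear}
There is $M\in\gl_{n-1}(R)$ such that $f(u(b))=\sblk{0}{bM}{0}{0}$ for all $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{square} we may write $f(u(b))=\sblk{0}{\beta(b)}{0}{0}$, and we must show that $\beta$ is $R$-linear. It is additive, since $U_+$ acts trivially on $\g_+$. If $\zeta$ is a root of unity then $f(t_\zeta)=0$ and $t_\zeta u(b)t_\zeta^{-1}=u(\zeta b)$, so $\beta(\zeta b)=\zeta\beta(b)$ by \eqref{zero}. Hence, for fixed $b$, the additive map
$$E:R\to R^{n-1},\qquad E(a)=\beta(ab)-a\beta(b),$$
vanishes on roots of unity. By Hensel's lemma each $a\in R$ is $\zeta+pa'$ with $\zeta$ zero or a root of unity, and then $E(a)=pE(a')$. Iterating, $E(a)$ is divisible by every power of $p$. So $E=0$.
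\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=1$ a cocycle is a homomorphism and we take $\omega=f$, so let $n\geq 2$. We begin by subtracting two coboundaries from $f$. From $t_{-1}^2=1_n$ we get $t_{-1}\star f(t_{-1})=-f(t_{-1})$, so $f$ agrees at $t_{-1}$ with the coboundary of $-\frac12f(t_{-1})$. Subtracting this makes $f$ normalized. Now take $M$ as in Lemma \ref{linear}. The coboundary of $\sblk{0}{0}{0}{M}$ is normalized, and by \eqref{conj} it agrees with $f$ on $U_+$. After subtracting it, $f$ is normalized and vanishes on $U_+$.

We claim that $f$ vanishes on $U_-$ too. Let $y\in U_-$ and write $f(y)=\sblk{0}{0}{z}{0}$, using Lemma \ref{square}. For $b\in pR^{n-1}$ the upper left entry of $u(b)y$ is a unit, so \eqref{cell} gives $u(b)y=y'lu'$ with $y'\in U_-$, $l\in L$, $u'\in U_+$. By \eqref{zero},
$$u(b)\star f(y)=f(y'l)=f(y')+y'\star f(l).$$
The right side is block lower triangular, by Lemmas \ref{levi} and \ref{square}. The upper right block of the left side is $-(bz)b$, by \eqref{conj}. So $bz=0$ for all $b\in pR^{n-1}$, and $z=0$, as claimed.

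Thus $f$ vanishes on $SL_n(R)$, and \eqref{zero} gives $f(g)=f(t_{\det g})$ for all $g$. In particular $u(b)\star f(t_a)=f(u(b)t_a)=f(t_a)$ for all $b$. By \eqref{conj}, an element of $\g_0$ fixed by every $u(b)$ is scalar. So $f(t_a)=\omega(a)1_n$, where $\omega$ is a homomorphism by Lemma \ref{levi}, and $f(g)=\omega(\det g)1_n$. Restoring the two coboundaries gives the asserted formula for the original $f$.

That formula shows that $\omega(a)$ is the upper left entry of $f(t_a)$, since the upper left entry of $t_avt_a^{-1}-v$ is zero. So if $f$ is a $\delta$-map, then $\omega$ is one too.
\end{proof}

\begin{remark}
Lemma \ref{linear} is the step that rules out a logarithmic derivative. If $D$ is a derivation of a ring, then $g\mapsto Dg\cdot g^{-1}$ is a normalized cocycle with $\beta(b)=Db$, which is additive but is linear only when $D=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{secondary}]
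We now work in the $\delta$-algebraic setting. Put $x(a)=1_n+ae_{12}$. An involution in $GL_n(\mathbb Q)$ generates a subgroup with zero Lie algebra, so $f$ vanishes on it by coherence. Hence $f$ vanishes on all permutation matrices, and on $x(1)$, which is the product of the involutions $t_{-1}$ and $t_{-1}x(1)$. Coherence for the subgroup $\{t_a\}$ gives $f(t_a)=\lambda(a)e_{11}$, and $\lambda:R^\times\to R$ is a homomorphism by \eqref{cocycle}. Applying $f$ to $t_ax(1)=x(a)t_a$ we find
$$f(x(a))=f(t_a)-x(a)\star f(t_a)=D(a)e_{12},\qquad D(a):=a\lambda(a).$$
Put $D(0)=0$. Then $D$ is a $\delta$-map, being an entry of $f(x(a))$. It is additive because $x(a)$ commutes with $e_{12}$, and it satisfies the Leibniz rule because $\lambda$ is a homomorphism.

Since $R$ is differentially closed, the points $(a,\delta a,\dots,\delta^ra)$ are Zariski dense in $R^{r+1}$, so we may compare coefficients in identities between $\delta$-maps. An additive polynomial in characteristic zero is linear, so $D=\sum_{i=0}^r\nu_i\delta^i$, and $\nu_0=D(1)=0$. For $i\geq 2$, the coefficient of $\delta^{i-1}a\cdot\delta b$ in $D(ab)=aD(b)+bD(a)$ gives $i\nu_i=0$. So $D=\nu\delta$ with $\nu=\nu_1$. The cocycles $f$ and $g\mapsto\nu\,\delta g\cdot g^{-1}$ now agree on the $t_a$, the $x(a)$ and the permutation matrices. These generate $GL_n(R)$, so the two cocycles are equal.
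\end{proof}

\end{document}
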